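# Deterministic Selection of Entangled-State Cycles of Collective Atomic Spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting the photons that $N$ atoms scatter through a cavity, on two equally strong Raman transitions, drives the atoms into an entangled-state cycle between the states $(|N/2,m\rangle\pm|N/2,-m\rangle)/\sqrt2$. The quantum number $m$ is random. We show that it can be prescribed, using feedback only on the amplitudes and relative phase of the two lasers. Every cycle is reached with infidelity at most $Ce^{-ct}$ after time $t$, where $C$ and $c$ depend on neither $N$ nor $m$. A variant keeps the two rates equal throughout, and for $m\ge1$ its preparation time is optimal in that regime up to constants. For the GHZ cycle, $m=N/2$, which has probability $2^{1-N}$ without feedback, we obtain fidelity $1-O(N^{-1/2})$ in a mean time of at most $(2\ln N+3)/N$. No detection or feedback scheme for this system can shorten that time by more than $O(1/N)$.

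## I. Introduction

Light leaving an optical cavity can entangle the atoms inside it, provided that the light is measured and does not reveal which atom scattered it. The method needs neither direct interactions nor individual addressing. Its weakness is that the prepared state is random, and the chance of obtaining a given state usually falls with the number of atoms.

The entangled-state cycles of Chia and Parkins [1], which followed a two-atom example in Ref. [2], illustrate both points. Photon counting measures $J_x^2$ for a collective spin of length $j=N/2$. A nonzero result $m^2$ leaves the atoms switching, at each count, between

$$|\chi^\pm(m)\rangle=\tfrac1{\sqrt2}\big(|j,m\rangle_x\pm|j,-m\rangle_x\big).\tag{1}$$

Cycle $m$ occurs with probability $2^{1-N}\binom{N}{j+m}$. This is $O(N^{-1/2})$ for every $m$, and $2^{1-N}$ for the cycle of Greenberger–Horne–Zeilinger (GHZ) states, $m=j$. Chia and Parkins closed by suggesting that feedback might help.

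The random selection is an instance of what is now called dissipative freezing [3]. Groiseau [4] obtains cycles from a half-filled Dicke state, which raises the GHZ probability to about $\sqrt{8/\pi N}$. Homodyne feedback can squeeze a collective spin [5] or steer it to a single Dicke state [6], and exponential convergence has been proved at fixed $N$ [7,8]. Yu *et al.* [9] reach the half-filled Dicke state in $O(\log N)$ projective measurements. Feedback schemes for GHZ states use multi-atom observables or measurements on selected pairs of atoms [10,11]. A coherent cavity scheme needs $O(N^{1/4})$ steps [12]. We know of no earlier bound, uniform in $N$, on the time needed to select a cycle.

Here we give such a bound and show that it is optimal in two regimes. Let $F_m(t)$ be the mean fidelity with the state of cycle $m$ indicated by the counting record, with time in the units of Ref. [1]. Throughout, $C$ and $c$ denote positive constants, independent of $N$ and $m$, whose values may change between occurrences. For every $N$ and every cycle we construct a feedback rule with

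$$1-F_m(t)\le Ce^{-ct}.\tag{2}$$

For the GHZ cycle a simpler rule gives, for every $w>0$,

$$1-F_j(t)\le CN^{-1/2}+27/w^2\qquad\text{for } t\ge(2\ln N+3+w)/N.\tag{3}$$

Conversely, for $m\ge1$, every detection and feedback scheme obeys

$$F_m(t)\le\tfrac12+\sqrt{3/2}\;e^{-w/4}\qquad\text{for } t\le(2\ln N-w)/N.\tag{4}$$

If the two Raman rates are kept equal, it also obeys

$$1-F_m(t)\ge\tfrac14e^{-2t}.\tag{5}$$

Several ingredients are known. Counting photons to climb the ladder of Dicke states was proposed by Duan and Kimble [13]. Detection localizes the relative phase of two number states [14], and Cable and Dowling [15] used this effect to make optical NOON states. Recentering a measured spin by rotations is the principle of Refs. [5,6].

Section II sets out the model. Section III treats the GHZ cycle, which is the starting point for all other cycles in Sec. IV. We prove the two limits in Sec. V and conclude in Sec. VI. Three technical estimates are derived in the appendices.

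## II. Controlled system and theoretical model

### A. Raman transitions with feedback

We use the cavity QED system of Ref. [1]. With the excited states and the cavity mode eliminated, the atoms obey

$$\dot\rho=2X\rho X^\dagger-X^\dagger X\rho-\rho X^\dagger X,\qquad X=uJ_++vJ_-,\qquad |u|,|v|\le\tfrac12 .\tag{6}$$

The amplitudes $u$ and $v$ are set by the two lasers. The unit of time is $(4\gamma)^{-1}$, where $\gamma$ is the largest available Raman transition rate. As in Ref. [1], the atoms start in $|0^{\otimes N}\rangle=|j,-j\rangle_z$, every cavity photon is detected, and spontaneous emission is neglected. In addition, we let $u$ and $v$ depend on earlier counts, without delay.

Three settings suffice: $X=J_+/2$, $X=J_-/2$, and the equal-rate setting

$$X=J_\theta=J_x\cos\theta+J_y\sin\theta=e^{-i\theta J_z}J_xe^{i\theta J_z},$$

where $\theta$ is fixed by the relative laser phase. We let the $x$ axis follow this phase. A phase step is then a rotation of the atoms about $z$. We abbreviate $|n\rangle=|j,n\rangle_x$.

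### B. Quantum trajectories and parity

The parity $\Pi=(-1)^{J_z+j}$ anticommutes with $X$ for all $u,v$ and commutes with rotations about $z$. The initial state has $\Pi=1$, so after $r$ counts in total the state has $\Pi=(-1)^r$.

Parity maps $|n\rangle$ to $|-n\rangle$ up to a phase. Apart from phase conventions, the states (1) are therefore

$$|\chi^\pm(m)\rangle=\tfrac1{\sqrt2}(1\pm\Pi)|m\rangle .\tag{7}$$

Let $P_m$ project onto the span of $|m\rangle$ and $|-m\rangle$. This space contains just one state of each parity, so

$$F_m(t)=\mathbb E\,\langle\psi(t)|P_m|\psi(t)\rangle,\tag{8}$$

where $\mathbb E$ averages over trajectories. Hence we need only steer $J_x^2$ to $m^2$. Parity then guarantees the superposition and fixes its sign.

### C. Photon statistics at equal rates

Counting $r$ photons in a time $\tau$ with $X=J_x$ applies the operator

$$\frac{(\sqrt{2\tau}J_x)^r}{\sqrt{r!}}e^{-\tau J_x^2}=\langle r|e^{\sqrt{2\tau}J_x(d^\dagger-d)}|0\rangle,\tag{9}$$

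where $d$ is a bosonic mode representing the record. Thus $P_m$ is conserved on average. In the state $|n\rangle$ the count is Poissonian with mean $\lambda=2\tau n^2$.

Write $v_\lambda(r)=(e^{-\lambda}\lambda^r/r!)^{1/2}$, $\omega_r=v_r(r)$ and $\xi=\sqrt r-\sqrt\lambda$. The variable $\xi$ is nearly Gaussian (cf. Ref. [16]). Appendix A shows that

$$\Pr(|\xi|\ge y)\le Ce^{-y^2/2}\quad(y\ge0),\tag{10}$$

$$\sum_r\big[v_\lambda(r)-\omega_re^{-\xi^2}\big]^2\le C/\lambda,\tag{11}$$

$$|\mathbb E\xi|\le C/\sqrt\lambda,\qquad|\mathbb E\xi^2-\tfrac14|\le C/\lambda\quad(\lambda\ge1).\tag{12}$$

It also shows that $\sum\omega_r^2\le4$ when $\sqrt r$ ranges over any interval of unit length.

## III. Preparation of the GHZ cycle

### A. Counting excitations

We first set $X=J_+/2$. In the Dicke state with $q$ excitations, counts occur at rate $(q+1)(N-q)/2$, and each adds one excitation. We stop at count number $\lfloor N/2\rfloor$. The state is then exactly $|j,m_0\rangle_z$, with $m_0=0$ or $-1/2$.

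The duration $T_1$ is a sum of independent exponential waiting times. Partial fractions give

$$\mathbb ET_1\le\frac2{N+1}\sum_{q=1}^N\frac1q\le\min\Big\{1,\frac{2\ln N+2}N\Big\},\qquad \operatorname{Var}T_1\le\frac{16}{N^2}\sum_{q\ge1}\frac1{q^2}<\frac{27}{N^2}.\tag{13}$$

### B. Localizing the azimuth

This state is spread around the equator of the Bloch sphere. Photon counting at equal rates reveals its azimuth only modulo $\pi$, and so leaves two antipodal components.

We count with $X=J_{\theta_l}$ at the three phases $\theta_l=0,2\pi/3,4\pi/3$ in turn, each for a time $\tau=1/(3N)$. Let $r_1,r_2,r_3$ be the counts. Put $s_l=1$ for the largest count, breaking ties arbitrarily, and $s_l=-1$ for the other two. We then hold the laser phase at

$$\hat\phi=\arg Z,\qquad Z=\sum_ls_l\sqrt{r_l}\,e^{i\theta_l}.\tag{14}$$

To analyze this step, embed the spin space in the space of functions on a circle by $|j,n\rangle_z\mapsto e^{i(n-m_0)\phi}/\sqrt{2\pi}$. Then $J_z$ extends to $D=m_0-i\partial_\phi$. Extend $J_\theta$ and $P_j$ by zero. The elements of $J_\pm$ acting on level $n$ differ from $j$ by at most $2+n^2/j$, both inside and outside the spin space. Consequently,

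$$\big\|[J_\theta-j\cos(\phi-\theta)]f\big\|\le\big\|(2+D^2/j)f\big\|\tag{15}$$

for every $f$ and $\theta$.

By Eq. (9), the joint state of atoms and records is $\Psi=U_3U_2U_1\Psi_0$. Here $U_l=\exp[\sqrt{2\tau}J_{\theta_l}(d_l^\dagger-d_l)]$, and $\Psi_0$ is the constant function times the vacuum. We compare it with $\Psi'=U_3'U_2'U_1'\Psi_0$, where

$$U_l'=\exp[A\cos(\phi-\theta_l)(d_l^\dagger-d_l)],\qquad A=j\sqrt{2\tau}=\sqrt{j/3}.$$

Differentiating a primed exponential brings down $A\sin(\phi-\theta_l)(d_l^\dagger-d_l)$, up to a sign. The operators $d_l^\dagger-d_l$ commute with all primed exponentials and have bounded vacuum moments. Hence $\|D^2f\|\le Cj$ for $f=\Psi'$, and also for

$$f=(d_l^\dagger-d_l)(U_l')^sU'_{l-1}\cdots U_1'\Psi_0,\qquad0\le s\le1 .$$

Now replace each $U_l$ by $U_l'$ in turn, using $e^G-e^{G'}=\int_0^1e^{(1-s)G}(G-G')e^{sG'}ds$ and Eq. (15). The result is

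$$\|\Psi-\Psi'\|\le C\sqrt\tau\le CN^{-1/2}.\tag{16}$$

The same differentiation, with $\sum_l\sin^2(\phi-\theta_l)=3/2$, gives

$$\|D\Psi'\|^2=m_0^2+\tfrac32A^2=m_0^2+j/2 .\tag{17}$$

In the state $\Psi'$ the angle $\phi$ is uniformly distributed. Given $\phi$, the counts are independent and Poissonian with means $A^2\cos^2(\phi-\theta_l)$. For this classical problem, Appendix B shows that

$$\mathbb E\sin^2(\hat\phi-\phi)\le\frac{1+C/A}{6A^2}\le\frac{1+CN^{-1/2}}{2j}.\tag{18}$$

### C. Fidelity

On the spin space, $1-P_j\le j-|J_x|\le(j^2-J_x^2)/j$. In the final frame $J_y=J_{\hat\phi+\pi/2}$, so

$$1-P_j\le\big(J_{\hat\phi+\pi/2}^2+D^2-j\big)/j .\tag{19}$$

This also holds outside the spin space, where $|D|\ge j+1$.

Equations (15) and (18) give $\|J_{\hat\phi+\pi/2}\Psi'\|\le\sqrt{j/2}+C$. Together with Eq. (17), this makes the terms of order $j$ cancel in Eq. (19), which is the reason for our choice of $\tau$. We are left with $\|(1-P_j)\Psi'\|^2\le CN^{-1/2}$. By Eq. (16),

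$$\|(1-P_j)\Psi\|^2\le CN^{-1/2}.\tag{20}$$

The total duration is $T_1+1/N$, and further counting conserves $F_j$. Chebyshev's inequality and Eq. (13) now prove Eq. (3).

## IV. Prescribed entangled-state cycles

Fix a cycle $m$ and put $k=j-m$. We first construct an *attempt*, of bounded duration, that gives $\mathbb E\langle P_m\rangle\ge p$ for an absolute constant $p>0$. We then repeat it until it succeeds.

### A. Reduction to a product state

The attempt begins with the procedure of Sec. III, with its first stage cut off at time 2. By Eq. (13), the cutoff acts with probability at most $27/N^2$. We then count for one more unit of time at fixed phase. The subsequent feedback ignores all these counts, so we may average over them in the frame of the lasers.

The averaged state $\bar\rho$ commutes with $\Pi$ and has $\operatorname{tr}P_j\bar\rho\ge1-CN^{-1/2}$. The extra counting multiplies the coherence between $|j\rangle$ and $|-j\rangle$ by $e^{-N^2}$. Using the gentle-measurement inequality $\|\bar\rho-P\bar\rho P\|_1\le2\sqrt{1-\operatorname{tr}P\bar\rho}$ with $P=P_j$, we find

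$$\big\|\bar\rho-\tfrac12\big(|j\rangle\langle j|+|-j\rangle\langle-j|\big)\big\|_1\le CN^{-1/4}.\tag{21}$$

The two terms are related by $\Pi$, so they lead to the same value of $\mathbb E\langle P_m\rangle$. It therefore suffices to steer the product state $|j\rangle$ to $|m\rangle$ with constant probability. This averaging is only a way to evaluate Eq. (8). Each actual trajectory remains a pure state of known parity.

A rotation about $z$ turns $|j\rangle$ into a state with nonnegative amplitudes in which $j-n$ is binomial, with mean and mode $k$. Its variance is $\sigma_0^2=k(1-k/N)$, which lies between $k/2$ and $k$. By Chebyshev's inequality, the probability of the mode satisfies

$$\Pr(n=m)\ge\frac{3}{16\sqrt k+4}.\tag{22}$$

This suffices when $k$ is below a constant $k_*$, which we fix below.

### B. Narrowing a wave packet

For larger $k$ we follow the packets

$$g_{\mu,\sigma}(n)=(2\pi\sigma^2)^{-1/4}e^{-(n-\mu)^2/4\sigma^2},\qquad|n|\le j .$$

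Suppose that $1\le\sigma\le\sqrt k$ and that $\mu$ and $\nu$ lie within $k/4$ of $m$. Comparing the sum with an integral gives $\|g_{\mu,\sigma}\|=1+O(1/\sigma)$. Appendix C shows that a rotation $U_{\mu\nu}$ about $z$ moves a packet with error

$$\|U_{\mu\nu}g_{\nu,\sigma}-g_{\mu,\sigma}\|\le C|\mu-\nu|\,(\sigma^{-3}+k^{-1}).\tag{23}$$

By the local de Moivre–Laplace theorem, the $\ell^1$ distance between a binomial law and the normal density with the same mean and variance, evaluated at the integers, tends to zero as the variance grows. Our binomial state is therefore within $\epsilon(k)$ of $g_{m,\sigma_0}$, where $\epsilon(k)\to0$ uniformly in $N$.

Each round of the protocol halves the width. It starts from $g_{\mu,\sigma}$ with

$$\mu=m+\sigma^{7/4}.$$

The offset keeps the packet away from $n\le0$, where the count rate would be ambiguous, even when $m$ is small.

We count for a time $\tau=3/(8\sigma^2)$ and put $y_r=2\sigma\sqrt{r/3}$. For $n\ge\mu/2$, Eq. (11) replaces the counting amplitude (9) by $\omega_re^{-3(n-y_r)^2/4\sigma^2}$. The error, in norm over $r$, is at most $C\sigma/n\le C\sigma^{-3/4}$. For $n<\mu/2$, both amplitudes have bounded norm over $r$, and that part of the packet has norm at most $C\exp(-c\sigma^{3/2})$. We may thus make the replacement for all $n$ at a cost $C\sigma^{-3/4}$.

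Completing the square gives

$$g_{\mu,\sigma}(n)\,\omega_re^{-3(n-y_r)^2/4\sigma^2}=\alpha_r\,g_{\nu_r,\sigma/2}(n),\tag{24}$$

$$\nu_r=\frac{\mu+3y_r}4,\qquad\alpha_r=\frac{\omega_r}{\sqrt2}e^{-3(y_r-\mu)^2/16\sigma^2}.$$

The bound on sums of $\omega_r^2$ shows that $\sum_r\alpha_r^2\le C$. It also shows that counts with $|y_r-\mu|>\sigma^{7/4}$ contribute at most $C\exp(-c\sigma^{3/2})$ to this sum. For those counts we apply no rotation and include them in the error.

For all other counts, $|\nu_r-m|\le2\sigma^{7/4}\le2k^{7/8}\le k/4$, provided that $k_*$ is large. We rotate the center from $\nu_r$ to $m+(\sigma/2)^{7/4}$. By Eq. (23), the round takes $g_{\mu,\sigma}$ to a product of a record vector and the next packet, with norm error at most

$$C\big(\sigma^{-3/4}+\sigma^{7/4}/k\big).\tag{25}$$

Normalizing the packets changes only the constant. We may also take the record vector to be the projection of the true state onto the next packet, so that its norm is at most one. The errors of successive rounds then add.

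We continue until the width $\sigma_L$ lies in $[\sigma_*,2\sigma_*)$, for a constant $\sigma_*\ge1$. One rotation before the first round introduces the offset, and one after the last round removes it. Both obey bounds of the form (25). Summing the geometric series, the final state of atoms and records is within

$$\delta\le\epsilon(k)+C\big(\sigma_*^{-3/4}+k^{-1/8}\big)\tag{26}$$

of a product of $g_{m,\sigma_L}/\|g_{m,\sigma_L}\|$ with a record vector. That vector has norm at least $1-\delta$.

For large $\sigma_*$ the normalized packet has amplitude at least $0.4\,\sigma_*^{-1/2}$ at $n=m$. This decreases more slowly than the error $\sigma_*^{-3/4}$. We can therefore choose first $\sigma_*$ and then $k_*$ so that $\delta\le0.1\,\sigma_*^{-1/2}$ for all $k\ge k_*$. It follows that

$$\Pr(n=m)\ge\big[0.4(1-\delta)\sigma_*^{-1/2}-\delta\big]^2\ge\frac1{16\sigma_*}.\tag{27}$$

The counting times $3/(8\sigma^2)$ also form a geometric series, whose sum is less than one.

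Equations (21), (22) and (27) give a constant success probability for all $N$ above some $N_0$. For $N\le N_0$ we omit these steps, since the initial state already has $\langle P_m\rangle\ge2^{1-N_0}$. In either case the attempt lasts at most five time units and gives $\mathbb E\langle P_m\rangle\ge p$.

### C. Holding the cycle

After an attempt we hold $X=J_x$. Let $r_s$ be the count during the first $s$ units of this holding period. At $s=1,2,\dots$ we check that

$$\big|\sqrt{r_s}-m\sqrt{2s}\,\big|\le z+\sqrt{s/2},\tag{28}$$

where $z$ is a constant. We restart at the first violation.

During the hold, the record and a hypothetical measurement of $|J_x|$ have the joint law of a fixed random number $n$ and a Poisson process of rate $2n^2$. Equation (10) then gives two bounds.

- If $n=m$, check $s$ fails with probability at most $Ce^{-z^2/2}e^{-s/4}$. We fix $z$ so that the sum over $s$ is at most $1/2$.
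- If $n\ne m$, then $|n-m|\ge1$, and passing check $s$ requires $|\xi|\ge\sqrt{s/2}-z$. This has probability at most $Ce^{-s/8}$.

Thus, from any state, a restart at time $s$ has probability at most $Ce^{-s/8}$. The same bound applies to the event that the hold is still running at time $s$ with $n\neq m$.

To restart, we apply $X=J_-/2$ for a fixed time $t_0$. Level $q$ decays at rate $q(N-q+1)/2$, so the mean time to reach the ground state is at most 2. The averaged state is then within trace distance $\sqrt{2/t_0}$ of the ground state, and we choose $t_0$ to make this at most $p/2$.

Call a reset, an attempt and a hold together a *pass*. Whatever its initial state, a pass continues forever with probability at least $p/4$. Its duration $L$, when finite, has an exponential tail that is uniform in $N$ and $m$. Hence there is a constant $c\le1/8$ with

$$\mathbb E[e^{cL};\,L<\infty]\le1-p/8 .$$

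If pass number $\ell$ begins at time $t_\ell$, this implies $\sum_\ell\mathbb E[e^{ct_\ell};\,t_\ell<\infty]\le8/p$.

Given the record up to $t_\ell\le t$, the probability that pass $\ell$ is running at time $t$ and that a measurement would find $|J_x|\ne m$ is at most $Ce^{-c(t-t_\ell)}$. The bounded period before the hold affects only $C$. Summing over $\ell$ proves Eq. (2). With probability one there are finitely many restarts, after which the lasers are left unchanged.

### D. Equal Raman rates throughout

Unequal rates were used only for the reset and in Sec. III A. Replace the reset by optical pumping to $|0^{\otimes N}\rangle$, assumed to take a bounded time, after which the parity count starts afresh.

To replace Sec. III A, alternate between $X=J_x$ and $X=J_y$ in time slots of length $h$. Delay the light from the first slot of each pair, and combine the two on a beam splitter with output modes $d_\pm^\dagger=(d_1^\dagger\mp id_2^\dagger)/\sqrt2$. These optics conserve photon number, so the parity is still known exactly. Since

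$$J_xd_1^\dagger+J_yd_2^\dagger=(J_+d_+^\dagger+J_-d_-^\dagger)/\sqrt2,$$

a single count in an output applies $\sqrt h\,J_\pm+O(h^{3/2})$. No count applies $1-h(J_x^2+J_y^2)+O(h^2)$, and multiple counts have probability $O(h^2)$.

As $h\to0$ at fixed $N$, the excitation number therefore performs a recorded random walk. The rates for $q\to q+1$ and $q+1\to q$ both equal $(q+1)(N-q)/2$. The stationary law is uniform, so the mean passage time from $q$ to $q+1$ is $2/(N-q)$. The mean time to reach $\lfloor N/2\rfloor$ is at most 2, and the walk arrives within time 4 with probability at least $1/2$.

We choose $h$ small enough that the deviation from this limit is below $1/N$. The remaining argument applies with a smaller $p$, and Eq. (2) again follows.

## V. Speed limits

We now allow any feedback on $u$ and $v$, arbitrary global rotations, resets, and any measurement of the emitted light, including local oscillators and delay lines. We require only that the light does not return to the atoms.

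Consider the length $S=|\langle\mathbf J\rangle|$ of the conditional mean spin. Rotations preserve it, and a reset maximizes it. It is convex in $\rho$, so measuring the light cannot decrease its average. It is therefore enough to bound its rate of decrease under Eq. (6).

Up to an overall phase, $X=aJ_1+ibJ_2$ in a suitable right-handed frame, with $a=|u|+|v|$ and $b=|u|-|v|$. Thus $a^2+b^2\le1$ and $|ab|\le1/4$. Let $\mathbf n$ be the instantaneous direction of the mean spin. With $\mathbf n$ held fixed, the commutation relations give

$$\frac{d\langle J_{\mathbf n}\rangle}{dt}=-\big[a^2(1-n_1^2)+b^2(1-n_2^2)\big]S+ab\,\big\langle2n_3\mathbf J^2-\{J_{\mathbf n},J_3\}\big\rangle .\tag{29}$$

This is a lower bound on the rate of change of $S$, and its first term is at least $-S$.

For the second term, put $Q=j-J_{\mathbf n}$ and $J_3=n_3J_{\mathbf n}+\beta J_\perp$, with $\beta=\sqrt{1-n_3^2}$. Since $\langle J_\perp\rangle=0$, the last expectation value in Eq. (29) equals

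$$n_3N+2n_3\langle Q(N-Q)\rangle+\beta\langle\{Q-\tfrac12,J_\perp\}\rangle .\tag{30}$$

The anticommutator connects $Q=q$ to $Q=q+1$ with an element of modulus $q\sqrt{(q+1)(N-q)}$. Positivity of $\rho$ gives

$$2\beta q\sqrt{(q+1)(N-q)}\,|\rho_{q,q+1}|\le\beta^2q(N-q)\rho_{qq}+q(q+1)\rho_{q+1,q+1}.$$

Sum over $q$ and use $2|n_3|+\beta^2\le2$. The modulus of expression (30) is then at most

$$N+2\langle Q(N-Q)\rangle+\langle Q^2\rangle\le N+2N(j-S).$$

Hence $j-S$ grows at a rate of at most $\frac N2(j-S+\frac32)$. At equal rates $b=0$, and $S$ decays at a rate of at most $S$. Starting from $S=j$, we obtain

$$j-\mathbb ES\le\tfrac32e^{Nt/2}\quad\text{in general},\qquad\mathbb ES\ge je^{-t}\quad\text{at equal rates}.\tag{31}$$

For $m\ge1$, the states $|\chi^\pm(m)\rangle$ and all their rotations have zero mean spin. The two-outcome measurement $(1\pm J_{\mathbf n}/j)/2$ gives equal probabilities for any of them, and probabilities $(1\pm S/j)/2$ for the actual state. Fidelity cannot decrease under a measurement, so it is at most $\frac12(1+\sqrt{1-S^2/j^2})$. By concavity,

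$$F_m(t)\le\tfrac12\Big(1+\sqrt{1-(\mathbb ES/j)^2}\Big).\tag{32}$$

The first bound in Eq. (31) gives $1-(\mathbb ES/j)^2\le6e^{Nt/2}/N$, which proves Eq. (4). The second, with $\sqrt{1-x}\le1-x/2$, proves Eq. (5).

## VI. Conclusion

Feedback on the two lasers turns the random selection of an entangled-state cycle into a deterministic one, on a time scale that does not grow with the number of atoms. At equal Raman rates, the optimal time to reach a small infidelity $\varepsilon$ is of order $\ln(1/\varepsilon)$, uniformly in $N$ and $m\ge1$. With adjustable rates and large $N$, the optimal time to reach any fixed GHZ fidelity between $1/2$ and $1$ is $(2\ln N+O(1))/N$.

Section III is closest in spirit to the work of Cable and Dowling [15]. There, detection consumes the particles, and mean fidelities of 0.87 to 0.98 are obtained by first detecting one third to two thirds of them. Here all $N$ atoms remain, and the fidelity tends to one. A time of order $\ln N/N$ is also achievable with all-to-all Hamiltonians [17], whereas our scheme uses only collective dissipation and counting.

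The results have three limitations. First, like the cycles themselves, they assume that no photon is missed. The GHZ protocol emits about $3N/4$ photons, so it needs a detection inefficiency well below $1/N$. Second, the constants in Sec. IV are far from optimized, and Eq. (2) should be read as a statement about scaling. Third, for $m<j$ and adjustable rates, we have not determined whether a time between our lower bound of order $\ln N/N$ and our upper bound of order one is possible.

## Appendix A: Poisson estimates

Stirling's inequality gives $\omega_r^2\le\min(1,r^{-1/2})$. At most $2y+2$ integers have $\sqrt r\in[y,y+1]$, so their contribution to $\sum\omega_r^2$ is at most 4.

Write $v_\lambda(r)=\omega_re^{-H}$. Then $H=\xi^2/2$ for $r=0$, and otherwise

$$H=\tfrac12\xi^2-\xi\sqrt r-r\ln(1-\xi/\sqrt r)\ge\tfrac12\xi^2 .$$

Summing $v_\lambda(r)^2\le\omega_r^2e^{-\xi^2}$ over unit intervals of $\sqrt r$ proves Eq. (10). In particular, each moment of $\xi$ is bounded uniformly in $\lambda$.

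If $|\xi|\le\sqrt\lambda/3$, expanding the logarithm gives $|H-\xi^2|\le C|\xi|^3/\sqrt\lambda$. Otherwise $1\le3|\xi|/\sqrt\lambda$. In both cases,

$$|e^{-H}-e^{-\xi^2}|\le C\lambda^{-1/2}(|\xi|+|\xi|^3)e^{-\xi^2/2},$$

and the same summation proves Eq. (11).

Finally, $(r-\lambda)/\sqrt\lambda=2\xi+\xi^2/\sqrt\lambda$ has first three moments $0$, $1$ and $\lambda^{-1/2}$. The first and third show that $\mathbb E\xi$ and $\mathbb E\xi^3$ are $O(\lambda^{-1/2})$. The second then gives $4\mathbb E\xi^2=1+O(1/\lambda)$, which completes Eq. (12).

## Appendix B: The three-phase estimator

Fix $\phi$ and put

$$c_l=\cos(\phi-\theta_l),\quad \xi_l=\sqrt{r_l}-A|c_l|,\quad \xi_*=\max_l|\xi_l|,\quad B=A\min_l|c_l|.$$

Because $\sum_lc_l=0$, the largest $|c_l|$ is the sum of the other two, and the corresponding $c_l$ has the opposite sign to them. The middle value of $|c_l|$ is at least $1/2$.

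Let $s_l^0$ be the signs that noiseless data would give, and let $Z^0$ be the sum in Eq. (14) with these signs. Since $\sum_lc_le^{i\theta_l}=\frac32e^{i\phi}$,

$$Z^0=\pm\tfrac32Ae^{i\phi}+\sum_ls_l^0\xi_le^{i\theta_l}.$$

We claim that in all cases

$$|\sin(\hat\phi-\phi)|\le6\xi_*/A.\tag{B1}$$

This is trivial if $\xi_*\ge A/4$. Otherwise the largest count cannot belong to the smallest $|c_l|$. Either $s=s^0$, or the largest count belongs to the middle value, which requires $B\le2\xi_*$. In the latter case $s$ differs from $-s^0$ only at the smallest $|c_l|$, so $|Z+Z^0|\le2(B+\xi_*)\le6\xi_*$. Thus $Z$ is within $9\xi_*$ of one of the points $\pm\frac32Ae^{i\phi}$, which proves Eq. (B1).

If $\xi_*<B/2$, then $Z=Z^0$ and

$$|Z|\sin(\hat\phi-\phi)=Y:=\sum_ls_l^0\xi_l\sin(\theta_l-\phi).$$

Also $\big||Z|-\frac32A\big|\le3\xi_*$. By Eq. (B1), $\frac32A\sin(\hat\phi-\phi)$ then differs from $Y$ by at most $18\xi_*^2/A$. Therefore

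$$\tfrac94A^2\,\mathbb E[\sin^2(\hat\phi-\phi)\mid\phi]\le\mathbb EY^2+C/A+81\,\mathbb E[\xi_*^2;\,\xi_*\ge B/2].$$

For $B\ge1$, independence and Eq. (12) give $\mathbb EY^2=3/8+O(B^{-2})$, and Eq. (10) bounds the last term by $CB^{-2}$. For $B<1$, both terms are bounded. The right side is thus at most $3/8+C/A+C/(1+B^2)$.

The average of $(1+A^2c_l^2)^{-1}$ over $\phi$ is $(1+A^2)^{-1/2}$. Averaging over $\phi$ therefore gives Eq. (18).

## Appendix C: Rotation of a wave packet

Put $R(x)=\sqrt{(j+\frac12)^2-x^2}$. With standard phases in the $J_x$ basis, $W=iJ_z$ acts as

$$(Wf)(n)=\tfrac12\big[R(n-\tfrac12)f(n-1)-R(n+\tfrac12)f(n+1)\big].$$

Since $R$ vanishes at $\pm(j+\frac12)$, we may use the untruncated Gaussian $g=g_{x,\sigma}$ on the right. With $e_\pm=R(n\pm\frac12)/R(x)-1$,

$$\frac{(Wg)(n)}{R(x)}=\frac{1+e_-}2\big[g(n-1)-g(n+1)\big]+\frac{e_--e_+}2\,g(n+1).\tag{C1}$$

For $|x-m|\le k/4$ we have $R(x)^2\ge9jk/16$. Writing differences of square roots as quotients gives $|e_\pm|\le C(|n-x|+1)/k$. It also gives

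$$|e_+-e_-|=\frac{2|n|}{R(x)[R(n+\frac12)+R(n-\frac12)]}\le\frac Ck\qquad\text{for }|n-x|\le k/4 .$$

Combining the two bounds, $|e_+-e_-|\le C[k^{-1}+(n-x)^2k^{-2}]$ for all $|n|\le j$.

By Taylor's theorem, $\frac12[g(n-1)-g(n+1)]$ differs from $\partial_xg_{x,\sigma}(n)$ by a vector of norm at most $C\sigma^{-3}$. The terms containing $e_\pm$ in Eq. (C1) have norm at most $C(k^{-1}+\sigma^2k^{-2})\le C/k$. Hence

$$\|Wg_{x,\sigma}/R(x)-\partial_xg_{x,\sigma}\|\le C(\sigma^{-3}+k^{-1}).$$

Take $U_{\mu x}=\exp[W\int_x^\mu dy/R(y)]$. This is unitary, so $\|\partial_x(U_{\mu x}g_{x,\sigma})\|$ obeys the same bound. Integrating from $\nu$ to $\mu$ proves Eq. (23).
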